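\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\newcommand{\Aff}{{\mathbf A}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spec}{\operatorname{Spec}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Ellingsrud--Str{\o}mme number]
{A direct computation of the \\ Ellingsrud--Str{\o}mme intersection number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and an irreducible smooth
projective surface $S$ over $k$, and write $H_n$ for the Hilbert scheme
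of $n$ points on $S$. By Fogarty \cite{Fog}, $H_n$ is an irreducible
smooth projective variety of dimension $2n$, and passing from a
subscheme to its zero-cycle defines a morphism from $H_n$ to the
symmetric product.

The subschemes with one-point support form a closed subset $M_n$ of
$H_n$. Those concentrated at a given point $P$ form a closed subset
$M_n(P)$ of $M_n$. We give both the reduced structure. They are
irreducible, of dimensions $n+1$ and $n-1$; this is Brian\c con's
theorem \cite{Bri}, and a proof is included at the end of this note.
Their intersection number was found by Ellingsrud and Str{\o}mme
\cite{ES}, and our purpose is to obtain it by a short direct argument.

Put $q=1$ if $k$ has characteristic zero. In characteristic $p>0$, let
$q$ be the largest power of $p$ dividing $n$.

\begin{thm}\label{main}
  $\int_{H_n}[M_n]\cdot[M_n(P)]=(-1)^{n-1}\,n/q$. In particular, the
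  number is $(-1)^{n-1}n$ unless the characteristic divides $n$.
\end{thm}

The value $(-1)^{n-1}n$ is stated in \cite[Theorem~1.1]{ES} for every
$k$ (we refer to the arXiv version). When $p$ divides $n$ the factor $q$
is a necessary correction; see remark~\ref{two}. The reason is that the
variety $B_n$ of pairs $(\xi,Q)$ with $\xi\in M_n(Q)$ maps bijectively to
$M_n$, but with degree $q$. (Compare the inseparable maps to Hilbert
schemes in \cite{KP}.) If $[M_n]$ is read as the push-forward of $[B_n]$,
our proof gives $(-1)^{n-1}n$ in all characteristics.

For $k=\CC$ these numbers are the structure constants of Nakajima's
Heisenberg algebra \cite{Nak1}, and several computations are known. The
one in \cite{ES} is an induction on $n$, based on the structure of the
nested Hilbert scheme. Grojnowski \cite{Gro} and Nakajima
\cite[Ch.~9]{Nak2} apply the commutation relations to symmetric products
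of curves. Closest to ours is the recent proof of Wen and Wen
\cite[Proposition~3.4]{WW}. It combines torus localization with an
equivariant form of the identity
\begin{equation}\label{lehn}
  [M_n]=(-1)^{n-1}n\,c_{n-1}(\OO_S^{[n]}),
\end{equation}
where $\OO_S^{[n]}$ is the tautological bundle. This identity is due to
Lehn \cite[Theorem~4.6]{Lehn}, and was reproved for the plane by Chaput
and Evain \cite{CE}, in both cases by means of Nakajima's operators.

We use no induction, operators or torus action. Instead we write down
two sections. The first gives \eqref{lehn} by B\'ezout's theorem. It is a
variant of the section, built from the trace, with which Haiman
\cite{Hai1} cuts out the punctual Hilbert scheme in the universal family
in characteristic zero. The second has one simple zero, and shows that
the Chern class in \eqref{lehn} has degree $1$ on $M_n(P)$.

\section{Proof of the main theorem}

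We may assume that $n\ge2$. Let $\A=\OO_S^{[n]}$ be the direct image on
$H_n$ of the structure sheaf of the universal subscheme. Its fiber at
$\xi$ is the algebra $\OO_\xi$. Dividing by the constants, we get a vector
bundle $\V=\A/\OO_{H_n}$ of rank $n-1$.

To number the points of $\xi$, we pass to the reduced closed subscheme
\[
  X_n=\{(\xi,P_1,\dots,P_n)\mid
  \text{the cycle of $\xi$ is $P_1+\dots+P_n$}\}
\]
of $H_n\times S^n$. (This is the isospectral Hilbert scheme of
\cite{Hai2}; we need only its definition.) The projection
$\rho\colon X_n\to H_n$ is finite and surjective, and its fibers are the
orbits of the symmetric group. It maps the reduced locus
$B_n=\{P_1=\dots=P_n\}$ homeomorphically onto $M_n$.

As $X_n$ is reduced, the map $(\xi,P_i)\colon X_n\to H_n\times S$ factors
through the universal subscheme. Evaluation at $P_i$ is therefore a
homomorphism $\ev_i\colon\rho^*\A\to\OO_{X_n}$. Choose
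$a_1,\dots,a_n\in k$ such that \emph{their sum is zero, but no nonempty
proper subsum is zero}. This is possible because $k$ is infinite. Then
\[
  \sigma=a_1\ev_1+\dots+a_n\ev_n
\]
kills the constants, so it is a section of $\rho^*\V^\vee$. It vanishes
where all the $P_i$ coincide. At any other point, it takes the idempotent
of $\OO_\xi$ supported at $P_1$ to a nonempty proper subsum of the $a_i$.
Hence, as sets,
\begin{equation}\label{zeros}
  \{\sigma=0\}=B_n .
\end{equation}

All multiplicities will be computed in one chart. Let $x,y$ be local
parameters at $P$, and let $S'$ be an open neighborhood of $P$ on which
they are regular and $x\colon S'\to\Aff^1$ is smooth. Let
$U\subseteq H_n$ be the open set of those $\xi\subseteq S'$ for which
$1,x,\dots,x^{n-1}$ is a basis of $\OO_\xi$. It contains the point
$\xi_0\in M_n(P)$ with ideal $(x^n,y)\subseteq\OO_{S,P}$, and
$x,\dots,x^{n-1}$ is a frame of $\V$ over $U$.

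Let $L$ be the affine space of monic polynomials of degree $n$ in a
variable $T$. The characteristic polynomial of $x$ defines
$\chi\colon U\to L$, and $\OO_\xi=k[T]/(\chi(\xi))$ for $\xi\in U$. With
$\tau=(x(P_1),\dots,x(P_n))$ and $e(t_1,\dots,t_n)=\prod(T-t_i)$, we have
a commutative square
\begin{equation}\label{square}
\begin{CD}
  \rho^{-1}U @>\tau>> \Aff^n\\
  @V\rho VV @VVeV\\
  U @>\chi>> L.
\end{CD}
\end{equation}
The two propositions below are known. Their proofs are given in
section~\ref{geometry}.

\begin{prop}\label{cover}
  The square \eqref{square} is cartesian, and $\chi$ and $\tau$ are
  smooth. Moreover, $X_n$ is irreducible and $\rho$ has degree $n!$.
\end{prop}

\begin{prop}[Brian\c con]\label{cell}
  The coefficients in $y=b_1x+\dots+b_{n-1}x^{n-1}\in\OO_\xi$ identify
  $U\cap M_n(P)$ with $\Aff^{n-1}$. This open set is dense in $M_n(P)$,
  and $M_n$ is irreducible of dimension $n+1$.
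\end{prop}

We use two facts from intersection theory. First, let a section of a
bundle $\E$ of rank $r$ on a variety $Y$ have zero scheme $Z$ of pure
codimension $r$. If $Y$ is smooth at the generic points of $Z$, then
$c_r(\E)\cap[Y]=[Z]$; see \cite[\S14.1]{Ful}. Second, flat pull-back takes
the cycle of a subscheme to the cycle of its inverse image, and commutes
with proper push-forward in a cartesian square \cite[\S1.7]{Ful}.

\begin{lemma}\label{class}
  $n!\,c_{n-1}(\V^\vee)=(n-1)!\,q\,[M_n]$ in $A^{n-1}(H_n)$.
\end{lemma}

\begin{proof}
  Let $Z$ be the zero scheme of $\sigma$. By \eqref{zeros} and
  proposition~\ref{cell} it is irreducible of codimension $n-1$. It meets
  the smooth open set $\rho^{-1}U$, so $[Z]$ represents
  $c_{n-1}(\rho^*\V^\vee)\cap[X_n]$. By the projection formula it is
  enough to show that
  \[
    [Z]=(n-1)!\,[B_n]\qquad\text{and}\qquad\rho_*[B_n]=q\,[M_n].
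  \]
  Both equalities of cycles can be checked over $U$.

  Applying $\sigma$ to the frame $x,\dots,x^{n-1}$, we see that over $U$
  the scheme $Z$ is $\tau^{-1}\Gamma$, where $\Gamma\subseteq\Aff^n$ is
  defined by
  \[
    a_1t_1^j+\dots+a_nt_n^j=0,\qquad j=1,\dots,n-1 .
  \]
  At a point of $\Gamma$ we have $\sum a_ig(t_i)=0$ for every polynomial
  $g$ of degree less than $n$. Taking $g$ equal to $1$ at $t_1$ and to $0$
  at every $t_i\ne t_1$, we find that all the $t_i$ are equal. So the
  support of $\Gamma$ is the diagonal line $\Delta$. In other words, our
  forms of degrees $1,2,\dots,n-1$ have just one common zero in
  $\PP^{n-1}$. By B\'ezout's theorem its multiplicity is $(n-1)!$, so
  $[\Gamma]=(n-1)!\,[\Delta]$. Pulling back by the smooth map $\tau$
  gives the first equality.

  The curve $D=e(\Delta)$ consists of the polynomials
  $(T-t)^n=(T^q-t^q)^{n/q}$. Their coefficients generate $k[t^q]$, since
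  $n/q$ is nonzero in $k$. Thus $e_*[\Delta]=q\,[D]$. The scheme
  $\chi^{-1}D$ has support $M_n\cap U$, and it is reduced because $\chi$
  is smooth. Over $U$ we therefore have
  \[
    \rho_*[B_n]=\rho_*\tau^*[\Delta]=\chi^*e_*[\Delta]=q\,[M_n].
    \qedhere
  \]
\end{proof}

\begin{lemma}\label{one}
  $\int_{M_n(P)}c_{n-1}(\V)=1$.
\end{lemma}

\begin{proof}
  The function $y$ defines a section of $\V$ over all of $M_n(P)$. It
  vanishes at $\xi$ exactly when $y$ is constant on $\xi$, and the
  constant must be $y(P)=0$. Since $\OO_{S,P}/(y)$ is a discrete valuation
  ring, the only such $\xi$ is $\xi_0$. On $U\cap M_n(P)=\Aff^{n-1}$ the
  components of the section in the frame $x,\dots,x^{n-1}$ are the
  coordinates $b_1,\dots,b_{n-1}$. So its zero scheme is one reduced
  point, at which $M_n(P)$ is smooth.
\end{proof}

Theorem~\ref{main} follows at once from the two lemmas:
\[
  \int_{H_n}[M_n]\cdot[M_n(P)]
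  =\frac nq\int_{M_n(P)}c_{n-1}(\V^\vee)=(-1)^{n-1}\,\frac nq .
\]

\begin{remark}\label{two}
  For $n=2$ the factor $q$ can be checked by hand. The blow-up of
  $S\times S$ along the diagonal is a double cover of $H_2$. A fiber $F$
  of its exceptional divisor $E$ maps isomorphically to $M_2(P)$, and
  $E\cdot F=-1$. Write $\chi=T^2+uT+v$. If $2\ne0$ in $k$, the local
  equation of $M_2$ is $u^2-4v=(t_1-t_2)^2$, so $M_2$ pulls back to $2E$
  and the number is $-2$. In characteristic $2$ the reduced equation is
  $u=t_1-t_2$, so $M_2$ pulls back to $E$ and the number is $-1$.
\end{remark}

\section{The geometry of the covering and of the punctual locus}
\label{geometry}

Here we prove propositions \ref{cover} and \ref{cell}, in any
characteristic. From the previous section we use only the definitions and
\eqref{zeros}.

\subsubsection*{Proof of proposition \ref{cover}}
A point of $U$ with values in a $k$-algebra $R$ amounts to a monic
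$f\in R[T]$ of degree $n$, together with a morphism
$\Spec R[T]/(f)\to S'$ which pulls $x$ back to $T$. The map $\chi$ forgets
this morphism. Since $x$ is smooth, such morphisms extend over nilpotent
thickenings, so $\chi$ is smooth.

It follows that $Y=U\times_L\Aff^n$ is smooth, hence reduced. In the
description just given, each root $t_i\in R$ of $f$ determines an
$R$-point $P_i$ of $S'$ with $x(P_i)=t_i$. This defines a morphism
$Y\to U\times S^n$. On closed points it lands in $\rho^{-1}U$ and is
inverse to $(\rho,\tau)$. Both schemes being reduced, we conclude that
$Y\simeq\rho^{-1}U$. In particular $\tau$ is smooth.

The locus in $X_n$ where the $P_i$ are distinct is irreducible, being the
image of an open subset of $S^n$. Its closure is stable under the
symmetric group and maps onto the irreducible variety $H_n$, so it is all
of $X_n$. Finally, $e$ is finite and flat of degree $n!$, so $\rho$ has
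degree $n!$ too. \qed

\subsubsection*{Proof of proposition \ref{cell}}
We may view $M_n(P)$ as the variety of ideals of colength $n$ in $k[x,y]$
which contain $(x,y)^n$. On $W=U\cap M_n(P)$, the expansion of $y$ in the
basis $1,x,\dots,x^{n-1}$ has regular coefficients and no constant term.
This gives a morphism $W\to\Aff^{n-1}$, and the flat family of ideals
$(x^n,\,y-\sum b_jx^j)$ gives its inverse.

For the density of $W$ we combine a count by Jordan types, as in
Baranovsky \cite{Bar}, with a lower bound of the kind due to Gaffney and
Lazarsfeld \cite{GL}. Consider the triples $(\alpha,\beta,w)$, where
$\alpha,\beta$ are commuting nilpotent $n\times n$ matrices and
$k[\alpha,\beta]\,w=k^n$. Taking the annihilator of $w$ maps them onto
$M_n(P)$, and the fibers are free $\mathrm{GL}_n$-orbits. A triple lies
over the complement of $W$ exactly when $\alpha$ has at least two Jordan
blocks.

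For such an $\alpha$, the algebra $C$ of matrices commuting with $\alpha$
contains the projections onto two of the blocks. These span a plane with
no nonzero nilpotent element, so the cone of nilpotents has codimension
at least $2$ in $C$. The conjugacy class of $\alpha$ has dimension
$n^2-\dim C$, and there are finitely many classes. Hence
\[
  \dim\,(M_n(P)-W)\le(n^2-\dim C)+(\dim C-2)+n-n^2=n-2 .
\]
On the other hand, by \eqref{zeros} the set $\rho^{-1}M_n(P)$, which is
homeomorphic to $M_n(P)$, is defined by $\sigma=0$ and $P_1=P$. Locally
these are $n+1$ equations on the irreducible $2n$-dimensional variety
$X_n$. So every component of $M_n(P)$ has dimension at least $n-1$, and
$W$ is dense.

As $P$ was arbitrary, all fibers of the proper map $P_1\colon B_n\to S$
are irreducible of dimension $n-1$. By \eqref{zeros} again, any component
of $B_n$ has dimension at least $n+1$. It must therefore map onto $S$ and
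contain every fiber. Thus $B_n$, and with it $M_n$, is irreducible of
dimension $n+1$. \qed

\end{document}
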